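# Constructive Dimension and the Selection of Bits

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that all we know about an infinite binary sequence is a computable list of lower bounds on the Kolmogorov complexity of finite sets of its bits. This paper asks how much constructive Hausdorff dimension can then be extracted. The main result is that Turing reductions, even when chosen separately for each sequence, guarantee no more than copying bits in an order fixed in advance. The sets may overlap arbitrarily, and disjunctions of boundedly many bounds are allowed. We require that the deficiency permitted in the $i$-th bound grow faster than $\log i$.

The extractable dimension is therefore the value of a combinatorial scheduling problem. This equality holds relative to every oracle above $\emptyset'$, and it holds without an oracle whenever nearly optimal schedules are computable. The existence of Turing degrees of fractional dimension, due to Miller, is the special case in which the sets are initial segments.

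As an application, the ability to produce strings of complexity rate $\sigma$ at every length is shown to guarantee dimension exactly $(1-\sqrt{1-\sigma})/2$. Moreover, an oracle can produce strings of every length that are incompressible up to an arbitrarily slow computable order function, and still compute no sequence of dimension above $1/2$.

## 1 Introduction

Lutz [14] assigned to each infinite binary sequence $X$ a constructive Hausdorff dimension $\dim_H(X)$, which Mayordomo [16] identified with the lower asymptotic density of Kolmogorov complexity in the prefixes of $X$. Reimann [19] and Terwijn asked which reducibilities can increase this density. Behind their question lies a more general one: under which assumptions about an imperfect source does computation improve its randomness?

Several positive answers are known. Bienvenu, Doty and Stephan [3] proved that a sequence of positive dimension computes sequences of dimension arbitrarily close to $\dim_H(X)/\dim_P(X)$, where $\dim_P$ is constructive packing dimension. Zimand [21] extracted dimension close to 1 from two independent sequences of positive dimension. Both results need more than lower bounds on complexity. The first uses an upper bound on the complexity of prefixes, and the second an upper bound on mutual information. Fortnow, Hitchcock, Pavan, Vinodchandran and Wang [6] extracted complexity from a single finite string with the help of advice, and Bienvenu, Csima and Harrison-Trainor [2] determined how much advice is needed.

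On the negative side, Nies and Reimann [18] ruled out weak truth-table extractors, and Miller [17] constructed a Turing degree of dimension $1/2$. Hudelson [9] extended Miller's theorem to other lower bounds on the complexity of prefixes. Greenberg and Miller [7] found a sequence of dimension 1 that computes no Martin-Löf random sequence, and Liu [13] recently found one of minimal degree. Máthé [15] proved a classical counterpart of non-extraction for Borel maps. In the finite setting, Chattopadhyay, Gurumukhani and Ringach [4] showed that non-oblivious symbol fixing sources cannot be condensed beyond their original rate.

We consider lower bounds on arbitrary finite sets of positions. Extraction is now often possible for a trivial reason, since one can discard bad bits and reorder the others. Our main result, Theorem 3.4, says that there is no other reason. To a system $\Sigma$ of lower bounds we attach a number $\mathrm{val}(\Sigma)$, the best rate that counting guarantees for a fixed selection of bits. We prove that some sequence satisfies $\Sigma$ and computes nothing of dimension above $\mathrm{val}(\Sigma)$. This has the following consequences.

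- The least dimension of the degree of a sequence satisfying $\Sigma$ is exactly $\mathrm{val}(\Sigma)$, provided that nearly optimal selections can be taken computable. Relative to any oracle above $\emptyset'$, the proviso is unnecessary.
- A sequence can have complexity rate at least $s$ on every long interval and every long arithmetic progression, and still have a degree of dimension $s$.
- If an oracle lists $k$ strings of each length, one of which has complexity rate at least $\sigma$, then its degree has dimension at least $(1-\sqrt{1-\sigma})/(2k)$. This bound is optimal.
- Nearly incompressible strings of all lengths guarantee dimension $1/2$ and no more. Here a fractional dimension arises from a hypothesis in which no fraction appears.

Section 2 shows that the information which a function reveals about its input can be imitated by a selection of bits. Section 3 uses this to defeat all Turing reductions, including partial ones. Section 4 gives the applications and discusses the hypotheses.

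Three ingredients come from elsewhere. Lemma 2.2 is a pointwise form of the chain-rule argument for Shearer's inequality [5]. Lemma 3.2 adapts the soft covering method of Wyner [20] and of Han and Verdú [8]. Forcing with noneffective small sets, together with an effective search for outputs that have large preimages, is familiar from bushy tree arguments [7, 11]. All three are proved below in the form needed.

**Notation.** Logarithms are binary, $r^+=\max(r,0)$, and $\mu$ is the uniform measure on the Cantor space $\mathbf C$. For finite $S\subseteq\mathbb N$, the string $X{\restriction}S$ lists the bits of $X$ at the positions in $S$, and $[X{\restriction}S]$ is the set of sequences that agree with $X$ on $S$. We write $X{\restriction}n$ when $S=\{0,\dots,n-1\}$. For a string $\tau$, the set of its infinite extensions is $[\tau]$, and $\mu_\tau=\mu(\,\cdot\mid[\tau])$. Plain and prefix-free complexity are denoted by $\mathrm C$ and $\mathrm K$.

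**Constructive Dimension.** We use the definitions
$$\dim_H(X)=\liminf_{n\to\infty}\frac{\mathrm C(X{\restriction}n)}{n},\qquad \dim_H(\deg_T(X))=\sup_{Y\equiv_T X}\dim_H(Y).$$
The supremum is the same over all $Y\le_T X$, because writing $X$ into the positions $2^j$ of $Y$ does not change the dimension of $Y$. A superscript indicates an oracle.

**Systems and Selections.** A *system of width $w$* is a family $\Sigma=(S_{i,l},d_{i,l})$, indexed by $i\ge2$ and $1\le l\le w$, of finite sets $S_{i,l}\subseteq\mathbb N$ and numbers $d_{i,l}\in\mathbb N$ such that
$$\lim_{i\to\infty}\ \frac{\min_l d_{i,l}}{\log i}=\infty. \tag{1}$$
It is *computable* if $d_{i,l}$ and a canonical index of $S_{i,l}$ can be computed from $i$ and $l$. A sequence $X$ *satisfies* $\Sigma$ if, for all but finitely many $i$, there is an $l$ with
$$\mathrm C(X{\restriction}S_{i,l})\ge |S_{i,l}|-d_{i,l}.$$
It satisfies $\Sigma$ *relative to $Z$* if the same holds with $\mathrm C^Z$.

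Let $I(n)$ be the set of $i$ such that $d_{i,l}\le 2n$ for all $l$. By (1), its elements are bounded by $2^{o(n)}$. If $\Sigma$ is computable, then the finite set $I(n)$ can be computed from $n$, since $d_{i,l}\ge\log i$ for almost all $i$.

The *guarantee* of a finite set $A\subseteq\mathbb N$ is
$$g(A)=\max_i\,\min_l\,\bigl(|A\cap S_{i,l}|-d_{i,l}\bigr)^+ .$$
When $|A|\le n$, only the indices in $I(n)$ matter. A *selection* is an injection $\pi:\mathbb N\to\mathbb N$. It turns $X$ into the sequence $X\circ\pi$, whose $j$-th bit is the $\pi(j)$-th bit of $X$. Write $\pi[n]=\{\pi(0),\dots,\pi(n-1)\}$ and define
$$\mathrm{val}(\pi)=\liminf_{n\to\infty}\frac{g(\pi[n])}{n},\qquad \mathrm{val}(\Sigma)=\sup_\pi \mathrm{val}(\pi).$$
These definitions involve neither computability nor Kolmogorov complexity.

## 2 Selections as Dimension Extractors

Throughout Sections 2 and 3, $\Sigma$ is a computable system of width $w$. We first check that a computable selection achieves its value.

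**Theorem 2.1.** *If $\pi$ is a computable selection and $X$ satisfies $\Sigma$, then $\dim_H(X\circ\pi)\ge\mathrm{val}(\pi)$.*

**Proof.** Assume that $\mathrm{val}(\pi)>0$, and let $i=i(n)$ attain the maximum in $g(\pi[n])$. For large $n$ we have $i\in I(n)$, so $\log i=o(n)$. Also $i(n)\to\infty$, since each $S_{i,l}$ is finite. Hence for large $n$ there is an $l$ with $\mathrm C(X{\restriction}S_{i,l})\ge|S_{i,l}|-d_{i,l}$.

The string $X{\restriction}S_{i,l}$ can be computed from $i$, $l$, $(X\circ\pi){\restriction}n$ and the bits of $X$ on $S_{i,l}\setminus\pi[n]$. Therefore
$$\mathrm C((X\circ\pi){\restriction}n)\ge|S_{i,l}\cap\pi[n]|-d_{i,l}-o(n)\ge g(\pi[n])-o(n).\qquad\square$$

We now compare an arbitrary function with a selection. Let $\Psi:\mathbf C\to\{0,1\}^{N'}$ depend on finitely many bits. For $n\le N'$ and $x\in\mathbf C$, let
$$F_n(x)=\{z:\Psi(z){\restriction}n=\Psi(x){\restriction}n\}.$$
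The information that the first $n$ output bits give about the bits of $x$ in a finite set $S$ is
$$\iota_n(S)=|S|+\log\mu([x{\restriction}S]\mid F_n(x))=\log\frac{\mu(F_n(x)\mid[x{\restriction}S])}{\mu(F_n(x))}.$$
In particular, $\iota_n(S)\le-\log\mu(F_n(x))$.

A *weight* is a finitely supported function $\alpha:\mathbb N\to(-\infty,1]$, and we write $\alpha(R)=\sum_{j\in R}\alpha(j)$. The function $\Psi$ determines the weights
$$\alpha_n(j)=1+\log\mu\bigl([x{\restriction}(j+1)]\ \big|\ F_n(x)\cap[x{\restriction}j]\bigr).$$
Both $\iota_n$ and $\alpha_n$ depend on $x$. Note that $\alpha_0=0$ and $\alpha_n(\mathbb N)=-\log\mu(F_n(x))$.

If $\Psi$ is given by a selection $\pi$, then $\alpha_n$ is the characteristic function of $\pi[n]$. The next lemma shows that $\alpha_n$ always retains some properties of that example. Expectations refer to $x$ drawn from $\mu$.

**Lemma 2.2.** *Let $n\le n'\le N'$, let $R\subseteq\mathbb N$, and let $S$ be finite. Then*
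$$\mathbb E\,2^{\alpha_n(R)-\alpha_{n'}(R)}\le1,\qquad \mathbb E\,2^{\iota_n(S)-\alpha_n(S)}\le1,\qquad \mathbb E\,2^{\alpha_n(\mathbb N)}\le2^n.$$

**Proof.** Choose $u$ so that the first $u$ positions contain $S$ and determine $\Psi$. We identify sequences with strings of length $u$, and all products below are over $j<u$. For a fibre $F$, write $p^F_j(x)=\mu([x{\restriction}(j+1)]\mid F\cap[x{\restriction}j])$.

Let $F'$ be a fibre at length $n'$, contained in the fibre $F$ at length $n$. For $x\in F'$,
$$\mu([x]\mid F')\,2^{\alpha_n(R)-\alpha_{n'}(R)}=\prod_{j\in R}p^F_j(x)\prod_{j\notin R}p^{F'}_j(x).$$
The right side is the probability of obtaining $x$ by drawing bits from left to right, using the conditional law of $F$ at positions in $R$ and that of $F'$ elsewhere. The process is abandoned if a conditional law is undefined. The sum over $x\in F'$ is thus at most 1, and averaging over $F'$ gives the first inequality.

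Similarly, for $x\in F$,
$$\mu([x]\mid F)\,2^{\iota_n(S)-\alpha_n(S)}=\mu([x{\restriction}S]\mid F)\prod_{j\notin S}p^F_j(x).$$
This is the probability of obtaining $x$ by first drawing the bits in $S$ from their law in $F$, and then filling in the others from left to right. The second inequality follows. The third expectation is the number of fibres at length $n$. $\square$

By Markov's inequality, the weights are likely to be almost nonnegative and almost increasing in $n$ on any one set $R$. They need not have these properties on all sets at once. The next two lemmas round them to an increasing chain of sets nevertheless.

For a finite partition $\mathcal P$ of $\mathbb N$, an additive function $\beta$ defined on its cells, and a finite set $A$, define the *shortfall*
$$D(\mathcal P,\beta,A)=\sum_{R\in\mathcal P}\bigl(\beta(R)-|A\cap R|\bigr)^+.$$
Passing to a finer partition on which $\beta$ is defined cannot decrease the shortfall.

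**Lemma 2.3.** *Let $\mathcal P_0,\dots,\mathcal P_L$ be finite partitions of $\mathbb N$, each refining the preceding one. Let $\beta,\beta'$ be integer-valued functions on $\mathcal P_L$, extended additively, with $\beta(R)\le\beta'(R)\le|R|$ for $R\in\mathcal P_L$. Then every finite set $A$ has a superset $A'$ such that $|A'\setminus A|\le\beta'(\mathbb N)-\beta(\mathbb N)$ and*
$$D(\mathcal P_k,\beta',A')\le D(\mathcal P_k,\beta,A)\quad\text{for all }k\le L.$$

**Proof.** By induction, we may assume that $\beta'$ arises from $\beta$ by adding 1 on a single cell $R_L\in\mathcal P_L$. Let $R_k$ be the cell of $\mathcal P_k$ containing $R_L$. Take the largest $m$ with $R_m\not\subseteq A$ and add to $A$ one element of $R_m\setminus A$. If there is no such $m$, put $m=-1$ and add nothing.

For $k\le m$, both $\beta(R_k)$ and $|A\cap R_k|$ grow by 1. For $k>m$, we have $R_k\subseteq A$ and $\beta'(R_k)\le|R_k|$, so $R_k$ contributes nothing to the shortfall. The contributions of the other cells do not grow. $\square$

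**Lemma 2.4.** *For $0<\epsilon<1$ there are $L\in\mathbb N$ and $\gamma\in(0,\epsilon)$ such that the following holds for all large $N$ and all $T$. Put $n_t=\lceil(1+\epsilon)^tN\rceil$. For $0\le t\le T$, let $R_{t,1},\dots,R_{t,w}\subseteq\mathbb N$ and let $\nu_t$ be a weight. Put $\nu_{-1}=0$. Suppose that*
$$\nu_t(\mathbb N)\le(1+\gamma)n_t\quad\text{and}\quad\nu_t(R)\ge\nu_{t-1}(R)^+-\gamma n_t \tag{2}$$
*whenever $R$ is a Boolean combination of the sets $R_{s,l}$ with $t\le s\le\min(t+L,T)$. Then there are sets $A_0\subseteq\dots\subseteq A_T$ with $|A_t|\le(1+\epsilon)n_t$ for all $t$, and*
$$|A_t\cap R_{t,l}|\ge\nu_t(R_{t,l})-\epsilon n_t\quad\text{for }L\le t\le T\text{ and }l\le w.$$

**Proof.** Choose $L$ with $(1+\epsilon)^L\ge8/\epsilon$, and put $q=2^{w(L+1)}$ and $\gamma=\epsilon^2/(9q)$. Let $N$ be so large that $\gamma N\ge1$ and $Lq\le\epsilon N/2$.

For $t\le s$, let $\mathcal P(t,s)$ be the partition generated by the sets $R_{v,l}$ with $t\le v\le\min(s,T)$. Then $\mathcal P(t,t+L)$ has at most $q$ cells. Start with $A_{-1}=\emptyset$. Obtain $A_t$ from $A_{t-1}$ by applying Lemma 2.3 to $\mathcal P(t,t),\dots,\mathcal P(t,t+L)$, where on the cells of the finest partition
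$$\beta'(R)=\lfloor\nu_t(R)\rfloor,\qquad\beta(R)=\min\{\lfloor\nu_{t-1}(R)\rfloor,\beta'(R)\}.$$

By (2), each such cell satisfies $\beta'(R)-\beta(R)\le\nu_t(R)-\nu_{t-1}(R)+\gamma n_t+1$. Summing over cells and times, and using $\sum_{v\le t}n_v\le4n_t/\epsilon$, we obtain
$$|A_t|\le\nu_t(\mathbb N)+2q\gamma\sum_{v\le t}n_v\le(1+\gamma+8q\gamma/\epsilon)\,n_t\le(1+\epsilon)n_t.$$

On the finest cells we also have $\nu_t\le\beta'+1$ and $\beta\le\nu_{t-1}$. Thus, for $1\le t\le s\le t+L$,
$$\begin{aligned}D(\mathcal P(t,s),\nu_t,A_t)&\le D(\mathcal P(t,s),\nu_{t-1},A_{t-1})+q&&\text{by Lemma 2.3}\\&\le D(\mathcal P(t-1,s),\nu_{t-1},A_{t-1})+q&&\text{by refinement.}\end{aligned}$$
Fix $s$ with $L\le s\le T$ and apply this for $t=s,s-1,\dots,s-L+1$. If $R$ is the union of the cells of $\mathcal P(s-L,s)$ on which $\nu_{s-L}$ is positive, the result is
$$D(\mathcal P(s,s),\nu_s,A_s)\le\nu_{s-L}(R)+Lq.$$
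Applying (2) to the complement of $R$ gives $\nu_{s-L}(R)\le(1+2\gamma)n_{s-L}\le\epsilon n_s/2$. The shortfall on the left is therefore at most $\epsilon n_s$. Each $R_{s,l}$ is a union of cells of $\mathcal P(s,s)$, so the lemma follows. $\square$

Call $x$ *$a$-quiet at $n$* (for $\Psi$) if $\mu(F_n(x))\ge2^{-2n}$ and, for every $i$, there is an $l$ with
$$\iota_n(S_{i,l})\le d_{i,l}+an.$$
Informally, no bound in the system forces the first $n$ output bits to have complexity above $an$. The next theorem says that for every function, most inputs are quiet somewhere in a range of lengths that does not depend on the function.

**Theorem 2.5.** *Let $a>\mathrm{val}(\Sigma)$ and $\eta>0$. For all large $N$ there is an $N'\ge N$, computable from $N$, with the following property. For every $\Psi:\mathbf C\to\{0,1\}^{N'}$ depending on finitely many bits, all $x$ outside a set of measure at most $\eta$ are $a$-quiet at some $n\in[N,N']$.*

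**Proof.** Fix a rational $a'$ with $\mathrm{val}(\Sigma)<a'<a$, and a rational $\epsilon\in(0,1)$ with $(a-2\epsilon)(1+\epsilon)^{-3}\ge a'$. Take $L$, $\gamma$ and $n_t$ from Lemma 2.4.

A *chain* is a sequence $G_0\subseteq G_1\subseteq\cdots$ of subsets of $\mathbb N$ with $|G_n|\le n$. No chain satisfies $g(G_n)\ge a'n$ for all $n\ge2n_L$. Otherwise, listing its elements in order of entry would give a selection $\pi$ with $G_n\subseteq\pi[n]$, and hence with $\mathrm{val}(\pi)\ge a'$.

The chains form a compact space. The condition $g(G_n)\ge a'n$ involves only the finitely many positions in the sets $S_{i,l}$ with $i\in I(n)$. So there is a $T$ such that no chain satisfies this condition for all $n\in[2n_L,n_T]$, and such a $T$ can be found by exhaustive search. Put $N'=n_T$.

Let $\mathcal R_t$ consist of all Boolean combinations of at most $w(L+1)$ sets $S_{i,l}$ with $i\in I(n_{t+L})$. Then $|\mathcal R_t|\le2^{o(n_t)}$. Given $\Psi$, put $\nu_t=\alpha_{n_t}$. Call $x$ *typical* if, for all $t\le T$ and $R\in\mathcal R_t$, condition (2) holds and, when $R$ is finite,
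$$\nu_t(R)\ge\iota_{n_t}(R)-\gamma n_t. \tag{3}$$
By Lemma 2.2, the identity $\alpha_0=0$ and Markov's inequality, the remaining $x$ have measure at most $\sum_t(3|\mathcal R_t|+1)2^{-\gamma n_t}$. This is below $\eta$ for large $N$, whatever $T$ and $\Psi$ may be.

Suppose that a typical $x$ is $a$-quiet at none of $n_0,\dots,n_T$. By (2), $\mu(F_{n_t}(x))\ge2^{-2n_t}$. Hence there are indices $i_t$ with
$$\iota_{n_t}(S_{i_t,l})>d_{i_t,l}+an_t\quad\text{for all }l.$$
The left side is at most $2n_t$, so $i_t\in I(n_t)$. Lemma 2.4 therefore applies with $R_{t,l}=S_{i_t,l}$. Together with (3), it yields increasing sets $A_t$ with $|A_t|\le(1+\epsilon)n_t$ and
$$g(A_t)\ge(a-2\epsilon)n_t\quad\text{for }L\le t\le T.$$

Let $G_n=A_t$ for the largest $t\le T$ with $(1+\epsilon)n_t\le n$, and let $G_n=\emptyset$ if there is no such $t$. This is a chain. For $n\in[2n_L,n_T]$ and $N$ large, the corresponding $t$ satisfies $L\le t<T$ and $n<(1+\epsilon)n_{t+1}\le(1+\epsilon)^3n_t$. Thus $g(G_n)\ge a'n$ throughout this interval, contrary to the choice of $T$. $\square$

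## 3 Nonexistence of Better Extractors

The model for this section is the following theorem, which we do not use in the proofs.

**Theorem 3.1** (Miller [17]). *There is a $\Delta^0_2$ sequence of dimension $1/2$ that computes no sequence of higher dimension.*

For $c\in\mathbb N$, a *$c$-test* is a family $\mathbf B=(B_{i,l})$ of subsets of $\mathbf C$ such that membership in $B_{i,l}$ depends only on the bits in $S_{i,l}$, and
$$\mu(B_{i,l})\le i^c\,2^{-d_{i,l}}.$$
Tests need not be effective. We write $B_i=\bigcap_lB_{i,l}$ and $[\mathbf B]=\bigcup_iB_i$. Since $i\ge2$, the termwise union of two $c$-tests is a $(c+1)$-test.

The next lemma redistributes the mass of the quiet inputs so that few outputs occur, while every test still has small mass. For a function $f$ on $\{0,1\}^u$ and a set $B$ determined by the first $u$ bits, write $f(B)=\int_Bf\,d\mu$.

**Lemma 3.2.** *Let $a,\epsilon>0$, $b=a+\epsilon$ and $c\in\mathbb N$. Let $i_0\ge5$ be such that*
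$$d_{i,l}\ge(1+2/\epsilon)(c+5)\log i\quad\text{for all }i\ge i_0\text{ and all }l. \tag{4}$$
*Let $2\le N\le N'$ and $\Psi:\{0,1\}^u\to\{0,1\}^{N'}$, and suppose that $S_{i,l}\subseteq[0,u)$ for all $i<m$. Let $Q\subseteq\{0,1\}^u$ be a set each of whose elements is $a$-quiet at some $n\in[N,N']$. Then there are a rational-valued function $f\ge0$ supported on $Q$ and a set $H$ of strings with lengths in $[N,N']$ such that*

1. *$f\le2^{2N'}$ and $f(\mathbf C)\ge\mu(Q)/2$;*
2. *$H$ has at most $n^22^{\lceil bn\rceil}+1$ strings of each length $n$, and $\Psi(x)$ has a prefix in $H$ whenever $f(x)>0$;*
3. *$f(B_i)\le2w/i^2$ for every $c$-test $\mathbf B$ and all $i$ with $i_0\le i<m$.*

**Proof.** For $x\in Q$, let $y(x)=\Psi(x){\restriction}n$ for the least $n\in[N,N']$ at which $x$ is $a$-quiet. For $y=y(x)$ of length $n$, put
$$q_y=\min\{1,\ 2^{\lceil bn\rceil}\mu(F_n(x))\}.$$
This depends only on $y$ and is at least $2^{-2n}$. Form a random set $H_0$ by including each such $y$ independently with probability $q_y$. Let $f_0(x)=1/q_{y(x)}$ if $x\in Q$ and $y(x)\in H_0$, and let $f_0(x)=0$ otherwise. For each $x\in Q$, the expectation of $f_0(x)$ is 1.

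Put $\theta_{i,l}=2^{d_{i,l}}i^{-c-2}$. By (4), $\theta_{i,l}\ge i^2$ for $i\ge i_0$. Call $x\in Q$, with $n=|y(x)|$, *acceptable* if

(a) $H_0$ has at most $n^22^{\lceil bn\rceil}+1$ strings of length $n$, and

(b) for each $i$ with $i_0\le i<m$, there is an $l$ such that the average of $f_0$ over $[x{\restriction}S_{i,l}]$ is at most $2\theta_{i,l}$.

Fix $x\in Q$ and condition on $y(x)\in H_0$. We show that $x$ is acceptable with probability at least $1/2$. The expected number of other strings of length $n$ in $H_0$ is at most $2^{\lceil bn\rceil}$, so (a) fails with probability at most $n^{-2}\le1/4$.

For (b), fix $i$ and take the $l$ provided by quietness. Then $\iota=\iota_n(S_{i,l})$ satisfies
$$\iota-bn\le\min\{d_{i,l}-\epsilon n,\ 2n\}\le d_{i,l}-(c+2)\log i=\log\theta_{i,l}.$$
For the second inequality, use the first term of the minimum if $\epsilon n\ge(c+2)\log i$, and use the second term and (4) otherwise. Consequently, the inputs $z$ with $y(z)=y(x)$ contribute at most
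$$\frac{\mu(F_n(x)\mid[x{\restriction}S_{i,l}])}{q_{y(x)}}\le\max\{1,2^{\iota-bn}\}\le\theta_{i,l}$$
to the average in (b). By independence, the contribution of the other inputs has conditional expectation at most 1. It exceeds $\theta_{i,l}$ with probability at most $i^{-2}$. Thus (b) fails with probability at most $\sum_{i\ge5}i^{-2}\le1/4$.

Let $f$ equal $f_0$ on acceptable inputs and 0 elsewhere. The expectation of $f(\mathbf C)$ is at least $\mu(Q)/2$, so we may fix an outcome in which $f(\mathbf C)\ge\mu(Q)/2$. With $H=\{y(x):f(x)>0\}$, properties 1 and 2 hold.

For property 3, let $V_l$ be the union of those sets $[z{\restriction}S_{i,l}]$ on which $f_0$ has average at most $2\theta_{i,l}$. The sets $V_l$ cover the support of $f$. Hence
$$f(B_i)\le\sum_lf_0(B_{i,l}\cap V_l)\le\sum_l2\theta_{i,l}\,\mu(B_{i,l})\le2w/i^2.\qquad\square$$

A *condition* is a set $P=E\setminus[\mathbf B]$ of positive measure, where $E$ is clopen and $\mathbf B$ is a $c$-test for some $c$. Its *support* consists of the sequences all of whose neighbourhoods meet $P$ in positive measure. Since $P$ is closed, its support is a nonempty compact subset of $P$.

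A Turing reduction may diverge on almost all oracles and converge only on those that show certain regularities. Theorem 2.5 cannot be applied to it directly. Instead, we apply that theorem to a finite function which assigns to an initial segment an output that can be forced above it.

**Lemma 3.3.** *Let $P$ be a condition, $\Phi$ a Turing functional, $s>\mathrm{val}(\Sigma)$ and $N_0\in\mathbb N$. There is a condition $P'\subseteq P$ such that, for every $X$ in the support of $P'$, either $\Phi^X$ is not total or $\mathrm C(\Phi^X{\restriction}n)\le sn$ for some $n\ge N_0$.*

**Proof.** Write $P=E\setminus[\mathbf B]$, where $\mathbf B$ is a $c$-test. Fix positive rationals $p\le\mu(P)$, $a>\mathrm{val}(\Sigma)$ and $\epsilon$ with $a+2\epsilon\le s$. Choose $i_0\ge5$ satisfying (4) and $\sum_{i\ge i_0}2w/i^2<p/16$. After removing finitely many clopen sets from $E$, we may assume that $B_{i,l}=\emptyset$ for $i<i_0$.

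Let $N\ge N_0$ be large. Take $N'$ from Theorem 2.5 with $\eta=p/4$, and put $m=2^{3N'}$. Let $u$ be least such that the first $u$ positions determine $E$ and contain all $S_{i,l}$ with $i<m$. These numbers are computable from $N$. Below, $\tau$ ranges over $\{0,1\}^u$.

Call a test $\mathbf B'$ *late* if $B'_{i,l}=\emptyset$ for $i<m$ and no $B'_{i,l}$ depends on the first $u$ bits. By (4), a late $(c+3)$-test satisfies
$$\mu_\tau(B'_{i,l})=\mu(B'_{i,l})\le i^{-2}. \tag{5}$$
An open set $V$ is *$k$-negligible at $\tau$* if $\mu_\tau(V\setminus[\mathbf B'])=0$ for some late $k$-test $\mathbf B'$. For $y\in\{0,1\}^{N'}$, let $U_y$ be the effectively open set of oracles on which the first $N'$ outputs of $\Phi$ converge and form $y$. Let $U=\bigcup_yU_y$.

*Case 1: $U$ is $(c+3)$-negligible at some $\tau$ with $\mu_\tau(P)>2w/m$.* Let $\mathbf B'$ witness this, let $\mathbf B''$ be the termwise union of $\mathbf B$ and $\mathbf B'$, and put $P'=(E\cap[\tau])\setminus[\mathbf B'']$. Then $P'\subseteq P$. Since $[\mathbf B'']\subseteq[\mathbf B]\cup\bigcup_{i,l}B'_{i,l}$, inequality (5) gives
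$$\mu_\tau(P')\ge\mu_\tau(P)-2w/m>0.$$
So $P'$ is a condition. The open set $U$ meets $P'$ in a null set, and hence misses its support. Thus $\Phi^X$ is not total for any $X$ in the support of $P'$.

*Case 2: otherwise.* The termwise union of $2^{N'}\le m$ late $(c+2)$-tests is a late $(c+3)$-test. So for every $\tau$ with $\mu_\tau(P)>2w/m$, there is a $y$ such that $U_y$ is not $(c+2)$-negligible at $\tau$. We then call $y$ *available at $\tau$*. The strings $\tau$ with $\mu_\tau(P)>2w/m$ satisfy $[\tau]\subseteq E$ and have total measure at least $p-2w/m\ge p/2$.

Availability is computably enumerable, uniformly in $N$. Indeed, $y$ is available at $\tau$ if and only if there are $h\ge m$ and a clopen set $V$, appearing at some stage of the enumeration of $U_y$, such that
$$\mu_\tau\Bigl(V\setminus\bigcup_{i\le h}B'_i\Bigr)>\frac1h\quad\text{for every late $(c+2)$-test }\mathbf B'. \tag{6}$$
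For given $h$ and $V$ this is a finite check. It implies availability because, by (5), the sets $B'_i$ with $i>h$ have total $\mu_\tau$-measure at most $1/h$. Conversely, the late $(c+2)$-tests form a product of finite spaces, on which $\mathbf B'\mapsto\mu_\tau(U_y\setminus[\mathbf B'])$ is continuous by (5). If $y$ is available, this function has a positive minimum, and (6) follows for large $h$ and $V$.

Enumerate the pairs $(\tau,y)$ with $[\tau]\subseteq E$ and $y$ available at $\tau$, until the listed strings $\tau$ have measure at least $p/2$. Let $\Psi(\tau)$ be the first $y$ listed with $\tau$, and let $\Psi(\tau)=0^{N'}$ for unlisted $\tau$. By Theorem 2.5, the listed strings that are $a$-quiet somewhere in $[N,N']$ have measure at least $p/4$.

Lemma 3.2 now provides a pair $(f,H)$ such that $f$ is supported on listed strings, $f\le2^{2N'}$, $f(\mathbf C)\ge p/8$, and properties 2 and 3 of that lemma hold. All these requirements are decidable. Take the first such pair in an effective search.

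This procedure finds $H$ from $N$ and finitely many constants that do not depend on $N$. In particular, it does not consult the test $\mathbf B$. A string $y\in H$ of length $n\ge N$ is described by $N$, $n$ and its rank among the strings of that length in $H$. Hence, for $N$ large,
$$\mathrm C(y)\le(a+\epsilon)n+O(\log n)\le sn. \tag{7}$$

It remains to force an output in $H$. Discard $\tau$ if $[\tau]\subseteq B_i$ for some $i<m$. By property 3, these strings have $f$-mass less than $p/16$. Also discard $\tau$ if
$$\mu_\tau(B_{i,l})>i^{c+2}2^{-d_{i,l}}\quad\text{for some }i\ge m\text{ and some }l.$$
By Markov's inequality, these strings have measure at most $2w/m$. Their $f$-mass is at most $2w\,2^{2N'}/m$, which is less than $p/16$ for large $N$. So some $\tau$ with $f(\tau)>0$ is not discarded.

Substitute this $\tau$ for the first $u$ bits in each $B_{i,l}$ with $i\ge m$. The result is a late $(c+2)$-test $\mathbf B'$ with $[\mathbf B']\cap[\tau]=[\mathbf B]\cap[\tau]$. Since $\Psi(\tau)$ is available at $\tau$ and $[\tau]\subseteq E$, the set $P\cap U_{\Psi(\tau)}$ has positive measure. Choose a cylinder $[\rho]\subseteq U_{\Psi(\tau)}$ that meets $P$ in positive measure, and put $P'=P\cap[\rho]$. For every $X\in P'$, the output of $\Phi^X$ has a prefix in $H$, and (7) applies. $\square$

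We can now prove the main result.

**Theorem 3.4.** *Let $\Sigma$ be a computable system and let $Z\in\mathbf C$. There is a sequence $X$ that satisfies $\Sigma$ relative to $Z$ and such that*
$$\dim_H(Y)\le\mathrm{val}(\Sigma)\quad\text{for every }Y\le_TX.$$

**Proof.** The sets
$$B_{i,l}=\{X:\mathrm C^Z(X{\restriction}S_{i,l})<|S_{i,l}|-d_{i,l}\}$$
form a 0-test. By (1), their measures have a finite sum. After replacing finitely many of them by $\emptyset$, the set $P_0=\mathbf C\setminus[\mathbf B]$ is a condition, and all its elements satisfy $\Sigma$ relative to $Z$.

Apply Lemma 3.3 in turn to all triples $(\Phi,s,N_0)$ with $s>\mathrm{val}(\Sigma)$ rational. This gives conditions $P_0\supseteq P_1\supseteq\cdots$. Their supports are nested nonempty compact sets, and any $X$ in the intersection is as required. $\square$

The same proof applies with $\mathrm C$ in place of $\mathrm C^Z$. Together with Theorem 2.1, it determines the extractable dimension.

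**Corollary 3.5.** *Let $\Sigma$ be a computable system for which the values of the computable selections have supremum $\mathrm{val}(\Sigma)$. Then*
$$\min\{\dim_H(\deg_T(X)):X\text{ satisfies }\Sigma\}=\mathrm{val}(\Sigma).$$

**Corollary 3.6.** *For every system $\Sigma$, computable or not, and all $Z$ in some Turing cone,*
$$\min_{X\text{ satisfies }\Sigma\text{ relative to }Z}\ \ \sup_{Y\le_TX\oplus Z}\dim_H^Z(Y)=\mathrm{val}(\Sigma).$$
*If $\Sigma$ is computable, this holds for all $Z\ge_T\emptyset'$.*

**Proof.** The proofs of Theorems 2.1 and 3.4 relativize, and $\mathrm{val}(\Sigma)$ does not depend on an oracle. So it suffices that $Z$ compute $\Sigma$ and selections with values arbitrarily close to $\mathrm{val}(\Sigma)$.

Let $\Sigma$ be computable and let $a$ be rational with $0<a<\mathrm{val}(\Sigma)$. For some $N$, the chains with $g(G_n)\ge an$ for all $n\ge N$ form a nonempty $\Pi^0_1$ class. By the low basis theorem [10], this class has a member whose jump is computable in $\emptyset'$. Then $\emptyset'$ can list the elements of that chain in order of entry, which gives a selection of value at least $a$. $\square$

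## 4 Sources of Fractional Dimension

### 4.1 Lower Bounds of a Fixed Rate

The first application shows that Miller's obstruction remains however evenly the complexity is spread, up to a term that accounts for naming the positions.

**Theorem 4.1.** *Let $s\in(0,1)$ be rational and let $S_2,S_3,\dots$ be a computable list of finite sets. There is a sequence $X$ with $\dim_H(X)=\dim_H(\deg_T(X))=s$ and*
$$\mathrm C(X{\restriction}S_i)\ge s|S_i|-(\log i)^2-O(1)\quad\text{for all }i.$$

**Proof.** Form a system of width 1 by alternating the pairs $(S_i,\lceil(1-s)|S_i|+(\log i)^2\rceil)$ with the pairs $([0,i),\lceil(1-s)i\rceil)$. Every pair $(S,d)$ in it has $|A\cap S|-d\le s|A|$ for all finite $A$, so its value is at most $s$. Every sequence satisfying it has dimension at least $s$. Apply Theorem 3.4. $\square$

For example, one can have $\mathrm C(X{\restriction}S)\ge s|S|-O(\log^2n)$ for all $n$ and all arithmetic progressions $S\subseteq[0,n)$. Unlike Miller's construction, ours does not make $X$ a $\Delta^0_2$ sequence.

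### 4.2 Random Strings versus Random Sequences

Suppose that an oracle supplies a complex string of each length, with no promise that different strings are unrelated. A selection must repeatedly move on to a new string, and the new string may begin by repeating information already used. The next lemma measures the loss. The optimization resembles the analysis of doubling strategies for search on a line [1].

**Lemma 4.2.** *Let $0<\sigma\le1$. Let $\Sigma$ be a system of width $k$ whose sets $S_{i,l}$ are pairwise disjoint, with $|S_{i,l}|=\ell_i$ and $d_{i,l}=d_i\ge(1-\sigma)\ell_i$. Then*
$$\mathrm{val}(\Sigma)\le\frac{1-\sqrt{1-\sigma}}{2k}.$$

**Proof.** Let $\pi$ be a selection and suppose that $\mathrm{val}(\pi)>\delta>0$. Put $a_i(n)=\min_l|\pi[n]\cap S_{i,l}|$, so that $k\sum_ia_i(n)\le n$. At each step at most one $a_i$ grows, and it grows by 1.

For an integer $z\ge1$, let $T(z)$ be the first $n$ with $g(\pi[n])=z$, and let $i(z)$ be the index that attains the guarantee at that time. Each index occurs as $i(z)$ for only finitely many $z$. Put $z_0=0$. For $j\ge1$, let $i_j=i(z_{j-1}+1)$ and let $z_j$ be the largest $z$ with $i(z)=i_j$. The $i_j$ are distinct and the $z_j$ increase. With $\kappa=(1-\sigma)/\sigma$, the inequality $z_j\le\ell_{i_j}-d_{i_j}\le\sigma\ell_{i_j}$ gives $d_{i_j}\ge\kappa z_j$.

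At time $n=T(z_j+1)-1$ the guarantee is $z_j$. Moreover, $a_{i_v}(n)\ge z_v+d_{i_v}$ for $v\le j$, and $a_{i_{j+1}}(n)=z_j+d_{i_{j+1}}$. For large $j$, therefore,
$$\frac{z_j}{k\delta}\ge\frac nk\ge(1+\kappa)(z_1+\dots+z_j)+z_j+\kappa z_{j+1}. \tag{8}$$
If $\kappa=0$, this gives $\delta\le1/(2k)$, as required.

Suppose that $\kappa>0$. Put $\rho_j=(z_1+\dots+z_j)/z_j$, so that $z_{j+1}/z_j=\rho_j/(\rho_{j+1}-1)$. By (8), both $\rho_j$ and $z_{j+1}/z_j$ are bounded. Hence $\rho=\limsup_j\rho_j$ lies in $(1,\infty)$. Dividing (8) by $z_j$ and passing to a subsequence on which $\rho_j\to\rho$, we get
$$\begin{aligned}\frac1{k\delta}&\ge(1+\kappa)\rho+1+\frac{\kappa\rho}{\rho-1}=2(1+\kappa)+(1+\kappa)(\rho-1)+\frac\kappa{\rho-1}\\&\ge2(1+\kappa)+2\sqrt{\kappa(1+\kappa)}=\frac{2+2\sqrt{1-\sigma}}\sigma=\frac2{1-\sqrt{1-\sigma}}.\qquad\square\end{aligned}$$

Say that $Z$ *produces $k$-lists of rate $\sigma$* if it computes strings $y_{n,1},\dots,y_{n,k}\in\{0,1\}^n$, uniformly in $n$, such that $\liminf_n\max_l\mathrm C(y_{n,l})/n\ge\sigma$.

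**Theorem 4.3.** *For every $k\ge1$ and every rational $\sigma\in(0,1]$,*
$$\min\{\dim_H(\deg_T(Z)):Z\text{ produces $k$-lists of rate }\sigma\}=\frac{1-\sqrt{1-\sigma}}{2k}.$$

**Proof.** For rational $s\in(0,1]$, let $\Sigma_s$ be the system of width $k$ in which the sets $S_{n,l}$ are consecutive disjoint intervals of length $n$, and $d_{n,l}=\lceil(1-s)n+\sqrt n\rceil$. A sequence satisfying $\Sigma_\sigma$ produces $k$-lists of rate $\sigma$. By Theorem 3.4 and Lemma 4.2, one such sequence has a degree whose dimension is at most the stated number.

Conversely, let $Z$ produce $k$-lists of rate $\sigma$ and let $s<\sigma$ be a positive rational. The concatenation of the lists is computable in $Z$ and satisfies $\Sigma_s$. Fix a rational $r>1$. Consider the computable selection that treats the lengths $n_j=\lfloor r^j\rfloor$ in turn, starting from a large $j$, and reads the $k$ intervals of each length in parallel.

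Suppose that it has completed $xn_j$ rounds on the intervals of length $n_{j+1}$. It has then selected at most $k(r/(r-1)+x+o(1))n_j$ bits, and its guarantee is at least
$$\bigl(\max\{s,\ x-(1-s)r\}-o(1)\bigr)n_j.$$
The ratio of the leading terms is smallest at $x=s+(1-s)r$. So the selection has value at least
$$\frac{s}{k\,\bigl(r/(r-1)+s+(1-s)r\bigr)}.$$
As $r$ tends to $1+1/\sqrt{1-s}$, this tends to $(1-\sqrt{1-s})/(2k)$. Apply Theorem 2.1 and let $s$ tend to $\sigma$. $\square$

For $k=\sigma=1$ the value is $1/2$. It stays $1/2$ when the strings are much closer to being incompressible.

**Theorem 4.4.** *Let $h:\mathbb N\to\mathbb N$ be computable, nondecreasing and unbounded. There is a sequence $X$ with $\dim_H(\deg_T(X))=1/2$ that computes strings $y_n\in\{0,1\}^n$ with $\mathrm K(y_n)\ge n-h(n)$ for all $n$.*

**Proof.** We may assume that $h(n)\le\sqrt n$. Choose a computable increasing sequence $\ell_1,\ell_2,\dots$ with $h(\ell_{i-1})\ge2i$. Take the system of width 1 with consecutive disjoint intervals $S_i$ of length $\ell_i$ and with $d_i=i$. By Lemma 4.2 with $\sigma=1$, its value is at most $1/2$. Let $X$ be given by Theorem 3.4.

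For $\ell_{i-1}<n\le\ell_i$, let $y_n$ consist of the first $n$ bits of $X{\restriction}S_i$. A prefix-free program for $y_n$, followed by the remaining bits, describes $X{\restriction}S_i$. Thus, for large $i$,
$$\ell_i-i\le\mathrm C(X{\restriction}S_i)\le\mathrm K(y_n)+\ell_i-n+O(1).$$
It follows that $\mathrm K(y_n)\ge n-h(n)$ for almost all $n$, and the finitely many exceptions can be replaced. Finally, $X$ produces 1-lists of rate 1, so Theorem 4.3 gives $\dim_H(\deg_T(X))\ge1/2$. $\square$

### 4.3 The Hypotheses of the Main Theorem

Condition (1) cannot be omitted. Kjos-Hanssen, Merkle and Stephan [12] proved that an oracle which computes strings $y_n\in\{0,1\}^n$ with $\mathrm C(y_n)\ge n$ for all $n$ has PA degree. Such an oracle computes a Martin-Löf random sequence. Hence disjoint intervals with $|S_n|=n$ and $d_n=0$ guarantee dimension 1 under Turing reductions, whereas the proof of Lemma 4.2 bounds the value of every selection by $1/2$.

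Upper bounds on complexity cannot be admitted either. Bienvenu, Doty and Stephan [3] showed that every $X$ with $0<\dim_H(X)=\dim_P(X)$ has a degree of dimension 1. Selections cannot achieve this. If $X$ is Martin-Löf random for a computable biased coin, then so is $X\circ\pi$ for every computable selection $\pi$, and all these sequences have the same dimension.

We have not determined whether the width may be unbounded, or what the exact unrelativized answer is when no nearly optimal selection is computable. In the latter case, Theorems 2.1 and 3.4 place it between the supremum of the values of the computable selections and $\mathrm{val}(\Sigma)$.

## References

[1] R. Baeza-Yates, J. Culberson and G. Rawlins. Searching in the plane. *Information and Computation* 106, 1993.

[2] L. Bienvenu, B. F. Csima and M. Harrison-Trainor. Optimal bounds for single-source Kolmogorov extractors. arXiv:1806.05936.

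[3] L. Bienvenu, D. Doty and F. Stephan. Constructive dimension and Turing degrees. *Theory of Computing Systems* 45, 2009. Corrected version: arXiv:cs/0701089.

[4] E. Chattopadhyay, M. Gurumukhani and N. Ringach. On the existence of seedless condensers: exploring the terrain. arXiv:2312.15087.

[5] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer. Some intersection theorems for ordered sets and graphs. *Journal of Combinatorial Theory A* 43, 1986.

[6] L. Fortnow, J. M. Hitchcock, A. Pavan, N. V. Vinodchandran and F. Wang. Extracting Kolmogorov complexity with applications to dimension zero-one laws. *Information and Computation* 209, 2011.

[7] N. Greenberg and J. S. Miller. Diagonally non-recursive functions and effective Hausdorff dimension. *Bulletin of the London Mathematical Society* 43, 2011.

[8] T. S. Han and S. Verdú. Approximation theory of output statistics. *IEEE Transactions on Information Theory* 39, 1993.

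[9] W. M. P. Hudelson. Mass problems and initial segment complexity. *Journal of Symbolic Logic* 79, 2014.

[10] C. G. Jockusch and R. I. Soare. $\Pi^0_1$ classes and degrees of theories. *Transactions of the AMS* 173, 1972.

[11] M. Khan and J. S. Miller. Forcing with bushy trees. *Bulletin of Symbolic Logic* 23, 2017.

[12] B. Kjos-Hanssen, W. Merkle and F. Stephan. Kolmogorov complexity and the recursion theorem. *Transactions of the AMS* 363, 2011.

[13] L. Liu. Coding power of diagonally non computable functions. arXiv:2612.10667, 2026.

[14] J. H. Lutz. The dimensions of individual strings and sequences. *Information and Computation* 187, 2003.

[15] A. Máthé. Hausdorff measures of different dimensions are not Borel isomorphic. *Israel Journal of Mathematics* 164, 2008.

[16] E. Mayordomo. A Kolmogorov complexity characterization of constructive Hausdorff dimension. *Information Processing Letters* 84, 2002.

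[17] J. S. Miller. Extracting information is hard: a Turing degree of non-integral effective Hausdorff dimension. *Advances in Mathematics* 226, 2011.

[18] A. Nies and J. Reimann. A lower cone in the wtt degrees of non-integral effective dimension. In *Computational Prospects of Infinity, Part II*, World Scientific, 2008.

[19] J. Reimann. *Computability and Fractal Dimension*. Doctoral dissertation, Universität Heidelberg, 2004.

[20] A. D. Wyner. The common information of two dependent random variables. *IEEE Transactions on Information Theory* 21, 1975.

[21] M. Zimand. Two sources are better than one for increasing the Kolmogorov complexity of infinite sequences. *Theory of Computing Systems* 46, 2010.
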